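\documentclass[journal,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\FAE}{\mathrm{F}_K^{\mathsf{AE}}}
\newcommand{\power}[1]{|\!|\!|#1|\!|\!|_{\mathsf{AE}}}
\newcommand{\step}[2]{\stackrel{\text{(#1)}}{#2}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Short Proofs for Doeblin Coefficients and Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Doeblin coefficient of a Markov kernel is the largest mass that its rows
have in common. Lee, Lu, Makur, and Singh recently expressed it, for
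absolutely continuous kernels, as an infimum over labeled partitions of the
output space, and deduced bounds on power-constrained Doeblin curves. We give
short, self-contained proofs of both theorems. For the first, we view each
labeled partition as a measure. One exchange inequality then shows that a
minimizing sequence of these measures converges to the greatest common
component of the kernel. The argument uses no densities and no lattice theory,
and it applies to every kernel. For the second, we take the expectation of one
pointwise affine bound. This also removes the Jung constant from the upper
bound, so that the upper and lower bounds differ only by a concave envelope.
\end{abstract}

\section{Introduction}

A Markov kernel contracts information when its rows overlap. The oldest
measure of this overlap is due to Doeblin \cite{Doeblin}, and is the mass of
the largest measure lying below every row. Its complement extends total
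variation (TV) distance from two distributions to many \cite{MS}. For Gaussian
noise and many other channels the overlap is zero, yet inputs of limited power
still contract. Polyanskiy and Wu \cite{PW} described this effect for two
inputs by a nonlinear curve. Lee, Lu, Makur, and Singh \cite{LLMS} extended the
description to arbitrary families of inputs, and named the result the
\emph{Doeblin curve}.

The main theorem behind this extension is a variational formula for the
Doeblin coefficient \cite[Theorem~1]{LLMS}. It leads to the principal estimate
on Doeblin curves \cite[Theorem~2]{LLMS}. Each of the two proofs in
\cite{LLMS} is long and draws on several auxiliary results. In this paper, we
prove both theorems directly from the definitions.

\subsection{Main Contributions and Outline}

Section~\ref{sec:var} states the variational formula. Our proof rests on one
observation: a nearly optimal labeled partition is nearly optimal on every
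measurable set, since otherwise it could be improved on that set. This forces
a minimizing sequence to converge, and its limit is the measure we need.

Section~\ref{sec:bounds} states the bounds on Doeblin curves, in a sharper
form than that of \cite{LLMS}. As a by-product, the two bounds in
\cite[Corollary~1]{LLMS} for additive noise become an equality in every
dimension and for every norm.

Section~\ref{sec:proofs} contains the proofs. They invoke no result from
\cite{LLMS} or from the other works discussed below.

\subsection{Related Literature}

On finite alphabets, the variational formula is essentially the minimum trace
characterization of Makur and Singh \cite[Theorem~1]{MS}, which can be read as
a statement about hypothesis exclusion \cite{GHNW}. We know of two earlier
routes to it on general spaces.

The first goes through densities. The proof in \cite{LLMS} takes
Radon--Nikodym derivatives, identifies the density of the greatest common
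component with their lattice infimum, approximates that infimum along a
sequence, and converts finite minima into partitions. This route can be
shortened by quoting the existence theorem for essential infima
\cite[Proposition~II-4-1]{Neveu} (cf.\ \cite[Lemmas~3.1 and~3.2]{BC}), but it
still needs a dominating measure.

The second route is the shortest we know, and is the closest earlier work. The
formula is the total-mass case of the classical description of infima in the
lattice of measures \cite[Section~III.7]{DS}. There one poses a separate
partition problem on each measurable set. One shows that its value is
superadditive by intersecting partitions, and subadditive by joining them, and
one then passes from finite to countable additivity. This needs no dominating
measure, so we do not claim the statement of Theorem~\ref{thm:var} as new, even
at its stated generality.

Our proof solves only the one partition problem that appears in the statement.
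It works throughout with objects that are already measures, and a single
inequality gives both their convergence and the minorization. The saving over
\cite{LLMS} is large. The saving over the classical argument, which is itself
short, is modest. Gluing along a measurable set is an old device, used in that
argument and in the theory of decomposable sets \cite{HU}. Showing that a
minimizing sequence is Cauchy is the familiar pattern of the Hilbert space
projection theorem, with gluing in place of midpoints.

For the bounds on Doeblin curves, the only earlier proof we know is that of
\cite{LLMS}, which adapts the two-input argument of \cite[Theorem~4]{PW}. From
these works we take the use of the maximal coupling and of a concave envelope,
and the form of the inputs in the lower bound. For greatest common components
and maximal couplings, see \cite[Chapter~3, Section~7]{Thorisson}.

\subsection{Preliminaries}

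Let $(\Y,\mathcal{F})$ be a measurable space, and let
$K=\{K(\cdot\mid x)\}_{x\in\X}$ be a non-empty family of probability measures
on it, called the \emph{rows} of $K$. A \emph{common component} of $K$ is a
measure $\lambda$ with $\lambda\le K(\cdot\mid x)$ for all $x\in\X$. It is the
\emph{greatest} one if it dominates all the others. The \emph{Doeblin
coefficient} is
\begin{equation*}
\tau(K)\triangleq\sup\{\lambda(\Y):
  \lambda\text{ is a common component of }K\}.
\end{equation*}
Writing $\lambda=\alpha\pi$ with $\pi$ a probability measure gives the
definition in \cite{LLMS}. Put $\rho(K)\triangleq1-\tau(K)$. For non-empty
$\mathcal{S}\subseteq\X$, let $\rho_{\mathcal{S}}(K)$ be the same quantity for
the rows indexed by $\mathcal{S}$.

A \emph{labeled partition} $(A_i,x_i)_{i=1}^n$ consists of a finite measurable
partition $A_1,\dots,A_n$ of $\Y$ and labels $x_1,\dots,x_n\in\X$. As in
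\cite{LLMS}, cells may be empty and labels may repeat.

If finite measures $m_k(B)$ converge uniformly in $B\in\mathcal{F}$, their
limit $\nu$ is a measure. Indeed, $\nu$ is finitely additive, and
$B_j\downarrow\varnothing$ implies
$\limsup_j\nu(B_j)\le\sup_B|\nu(B)-m_k(B)|$ for every $k$.

For $f\colon\R_+\to[0,1]$, let $\widehat f$ denote its least concave majorant
on $\R_+=[0,\infty)$.

\section{Main Results on Doeblin Curves}

\subsection{Variational Characterization of Doeblin Coefficients}
\label{sec:var}

The first theorem contains \cite[Theorem~1]{LLMS}, where the spaces are Polish
and the rows are dominated by a $\sigma$-finite measure.

\begin{theorem}[Variational Characterization]\label{thm:var}
For every non-empty family $K$ of probability measures on a measurable space,
\begin{equation}\label{eq:var}
\tau(K)=\inf_{(A_i,x_i)_{i=1}^n}\ \sum_{i=1}^n K(A_i\mid x_i),
\end{equation}
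where the infimum runs over all $n\ge1$ and all labeled partitions. Moreover,
$K$ has a greatest common component, of mass $\tau(K)$.
\end{theorem}

We prove Theorem~\ref{thm:var} in Section~\ref{sec:proof-var}. Applied to the
rows indexed by $\mathcal{S}$, it reads
\begin{equation}\label{eq:rho}
\rho_{\mathcal{S}}(K)=\sup_{(A_i,x_i)_{i=1}^n:\ x_i\in\mathcal{S}}
  \Bigl(1-\sum_{i=1}^n K(A_i\mid x_i)\Bigr).
\end{equation}

\subsection{Bounds on Power-Constrained Doeblin Curves}\label{sec:bounds}

We adopt the setting of \cite{LLMS}. Let $\X\ne\{\zero\}$ be a separable
Banach space, and let $K$ be a Markov kernel from $\X$ to $\Y$. Let
$M\colon\R_+\to\R_+$ be convex and strictly increasing with $M(0)=0$. Then $M$
is a bijection, and $M^{-1}$ is increasing and concave. For a Markov kernel
$W$ from a Polish space $\U$ to $\X$, write
$WK(A\mid u)\triangleq\int K(A\mid x)\,W(\mathrm{d}x\mid u)$.

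Let $\lambda$ be the greatest common component of $W$. Draw independently
\begin{gather*}
I\sim\mathsf{Bernoulli}(\tau(W)),\qquad X^*\sim\lambda/\tau(W),\\
\tilde X_u\sim\bigl(W(\cdot\mid u)-\lambda\bigr)/\rho(W)\quad(u\in\U),
\end{gather*}
omitting any variable whose denominator is zero. The \emph{maximal coupling}
sets $X_u=X^*$ if $I=1$, and $X_u=\tilde X_u$ if $I=0$. Thus
$X_u\sim W(\cdot\mid u)$.

\begin{definition}[Average Extremal Doeblin Curve \cite{LLMS}]
When $S\triangleq\sup_{u\in\U}M(\|X_u\|)$ is measurable, the \emph{average
extremal power} of $W$ is $\power{W}\triangleq\E[S]$. For $t\in(0,1]$ and
$p\in\R_+$, set
\begin{equation*}
\FAE(t;p)\triangleq\sup\{\rho(WK):\rho(W)\le t,\ \power{W}\le p\},
\end{equation*}
where $\U$ ranges over all Polish spaces.
\end{definition}

Let $\Ball(a,r)\subset\X$ be the closed ball of center $a$ and radius $r$, and
define
\begin{gather*}
\theta(a,r)\triangleq\rho_{\Ball(a,r)}(K),\qquad
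\Theta(r)\triangleq\sup_{a\in\X}\theta(a,r),\\
g(s)\triangleq\theta\bigl(\zero,M^{-1}(s)\bigr).
\end{gather*}
The \emph{Jung constant} $\gamma$ of $\X$ is the supremum of
$\rad(\mathcal{S})/\diam(\mathcal{S})$ over bounded sets
$\mathcal{S}\subset\X$ with at least two points, where
$\rad(\mathcal{S})\triangleq\inf_{a\in\X}\sup_{x\in\mathcal{S}}\|x-a\|$. The
triangle inequality gives $\frac12\le\gamma\le1$.

\begin{theorem}[Bounds on the Doeblin Curve]\label{thm:bounds}
For every Markov kernel $K$ as above, all $t\in(0,1]$, and all $p\in\R_+$,
\begin{equation}\label{eq:bounds}
t\,g(p/t)\le\FAE(t;p)\le t\,\widehat g(p/t).
\end{equation}
Furthermore, for all $s\in\R_+$,
\begin{equation}\label{eq:jung}
\widehat g(s)\le\widehat\Theta\bigl(2\gamma M^{-1}(s)\bigr).
\end{equation}
\end{theorem}

We prove Theorem~\ref{thm:bounds} in Section~\ref{sec:proof-bounds}. Together,
\eqref{eq:bounds} and \eqref{eq:jung} give \cite[Theorem~2]{LLMS}, without its
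hypothesis of absolute continuity.

The factor $2\gamma$ enters \cite{LLMS} when the coupled inputs are enclosed
in a ball by way of their diameter. We enclose them in a ball about the
origin, which the power constraint supplies directly. We also apply
\eqref{eq:rho} one partition at a time, and replace the concave envelope by a
supporting line. This removes the need for densities, a countable reduction,
conditional Jensen, and monotonicity of the perspective function.

\begin{corollary}[Additive Noise]\label{cor:noise}
Let $K$ be a convolution kernel on $\R^d$, equipped with any norm. If $\Theta$
is concave, then
\begin{equation*}
\FAE(t;p)=t\,\Theta\bigl(M^{-1}(p/t)\bigr).
\end{equation*}
\end{corollary}

Indeed, translation invariance gives $g=\Theta\circ M^{-1}$. This is concave
because $\Theta$ is concave and non-decreasing, so the two sides of
\eqref{eq:bounds} agree. The equality was obtained in
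\cite[Corollary~1]{LLMS} for $d=1$ and for the $\ell^\infty$-norm.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of the Variational Characterization}\label{sec:proof-var}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Call the measure
\begin{equation*}
m(B)\triangleq\sum_{i=1}^n K(A_i\cap B\mid x_i)
\end{equation*}
the \emph{patchwork} of the labeled partition $(A_i,x_i)_{i=1}^n$. The right
side of \eqref{eq:var} is $c\triangleq\inf_m m(\Y)$. Summing over cells shows
that every common component lies below every patchwork. Hence $\tau(K)\le c$.

Conversely, choose patchworks $m_k$ with $m_k(\Y)\le c+1/k$. For any patchwork
$m$ and any $B\in\mathcal{F}$,
\begin{equation*}
m(B)+m_k(\Y\setminus B)\step{a}{\ge}c\ge m_k(\Y)-\frac1k,
\end{equation*}
where (a) holds because the labeled cells of $m$ intersected with $B$,
together with those of $m_k$ intersected with $\Y\setminus B$, form a labeled
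partition. Rearranging gives the \emph{exchange inequality}
\begin{equation}\label{eq:exchange}
m_k(B)\le m(B)+\frac1k.
\end{equation}
Taking $m=m_\ell$ in \eqref{eq:exchange}, and also swapping $k$ and $\ell$,
shows that $m_k(B)$ is Cauchy uniformly in $B$. So $m_k$ converges to a
measure $\nu$ of mass $c$. Taking $m=K(\cdot\mid x)$, the patchwork with one
cell, shows that $\nu\le K(\cdot\mid x)$ for every $x$. Hence $\tau(K)\ge c$.

Finally, every common component lies below each $m_k$, and so below $\nu$.
\end{proof}

\subsection{Proof of the Bounds on Doeblin Curves}\label{sec:proof-bounds}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
If $p=0$, the admissible kernels are those whose rows all equal
$\delta_{\zero}$. Then $\FAE(t;0)=0=g(0)$, and \eqref{eq:bounds} holds. Assume
$p>0$.

\textbf{Upper bound:} Let $s\mapsto a+bs$ be a supporting line of $\widehat g$
at $p/t$. It majorizes $g\ge0$ on $\R_+$, so $a,b\ge0$. Fix $W$ with
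$\rho(W)\le t$ and $\E[S]\le p$, and fix a labeled partition
$(A_i,u_i)_{i=1}^n$ of $\Y$ with labels in $\U$. Almost surely,
\begin{equation}\label{eq:pointwise}
1-\sum_{i=1}^n K(A_i\mid X_{u_i})\le a(1-I)+bS.
\end{equation}
Indeed, if $I=1$, the $X_{u_i}$ coincide and the left side is $0$. If $I=0$,
they lie in $\Ball(\zero,M^{-1}(S))$, so by \eqref{eq:rho} the left side is at
most $g(S)\le a+bS$. Taking expectations in \eqref{eq:pointwise},
\begin{equation*}
1-\sum_{i=1}^n WK(A_i\mid u_i)\le at+bp=t\,\widehat g(p/t).
\end{equation*}
By Theorem~\ref{thm:var}, the supremum of the left side over labeled
partitions is $\rho(WK)$.

\textbf{Lower bound:} Put $r=M^{-1}(p/t)>0$, and fix a labeled partition
$(A_i,x_i)_{i=1}^n$ with labels in $\Ball(\zero,r)$. Let $\U$ be a finite
subset of this ball that contains the labels, $\zero$, and a nonzero point.
Define
\begin{equation*}
W(\cdot\mid u)\triangleq t\,\delta_u+(1-t)\,\delta_{\zero}\qquad(u\in\U).
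\end{equation*}
One row is $\delta_{\zero}$ and the others give $\{\zero\}$ mass $1-t$, so the
greatest common component is $(1-t)\delta_{\zero}$. Thus $\rho(W)=t$, the
maximal coupling is $X_u=(1-I)u$, and $\power{W}\le tM(r)=p$. Therefore,
\begin{align*}
\FAE(t;p)&\ge\rho(WK)\step{a}{\ge}1-\sum_{i=1}^n WK(A_i\mid x_i)\\
&\step{b}{=}t\Bigl(1-\sum_{i=1}^n K(A_i\mid x_i)\Bigr),
\end{align*}
where (a) is Theorem~\ref{thm:var} and (b) uses $\sum_i K(A_i\mid\zero)=1$. By
\eqref{eq:rho}, the supremum of the last expression is
$t\,\theta(\zero,r)=t\,g(p/t)$.

\textbf{Comparison:} The function $\widehat\Theta$ is concave and non-negative
on $\R_+$, hence non-decreasing. So
$s\mapsto\widehat\Theta(2\gamma M^{-1}(s))$ is concave. Since $2\gamma\ge1$,
it is at least $\Theta(M^{-1}(s))\ge g(s)$. It therefore majorizes
$\widehat g$, which is \eqref{eq:jung}.
\end{proof}

\section{Conclusion}

The variational characterization of Doeblin coefficients follows from the
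exchange inequality \eqref{eq:exchange}, and the upper bound on Doeblin curves
follows from the pointwise inequality \eqref{eq:pointwise}. Neither needs
absolute continuity. The resulting bounds determine $\FAE(t;p)$ whenever $g$
touches its concave envelope at $p/t$. We leave open the exact value of the
curve at the remaining points.

\end{document}
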